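\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Problem}
\def\cl{\mathrm{cl}}
\def\Sp{\mathrm{Sp}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}

\begin{document}
\title{The geometry of flat strongly minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all flat strongly minimal sets up to geometric equivalence. After localization at an infinite-dimensional set, the geometry is either disintegrated or that of the uncollapsed Hrushovski construction of a unique arity $n$, with $3\leq n\leq\omega$. If $n$ is finite, $n+1$ parameters suffice. If $n=\omega$, finitely many suffice exactly when a certain set of integers has bounded gaps. This can fail, and there are continuum many local isomorphism types. We also classify the geometries given by weighted predimensions.
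\end{abstract}
\maketitle

\section{Introduction}

Algebraic closure makes a strongly minimal set into a pregeometry, and one would like to know which pregeometries occur. Hrushovski's counterexamples \cite{EH} to Zilber's trichotomy conjecture are \emph{flat}: inclusion--exclusion never underestimates the dimension of a union of closed sets. In Section 5.2 of \cite{EH} he asks whether flat strongly minimal sets can have essentially different geometries; see also \cite{Ha} and Section 7 of \cite{Ev}. Geometries are compared here after adding parameters. We speak of \emph{geometric equivalence} if infinitely many parameters are allowed, and of \emph{local isomorphism} if only finitely many are. This paper determines the number of types in both senses.

We first recall what is known. Let $\M_n$ be the uncollapsed construction with one $n$-ary relation, and $\M_\omega$ the one with a relation of each arity. Evans and Ferreira \cite{EF1} proved that the pregeometries $PG(\M_n)$, for finite $n$, are pairwise not locally isomorphic. They also gave a sufficient condition for two weighted predimensions to yield isomorphic pregeometries. In \cite{EF2} they showed that the strongly minimal sets built in \cite{EH} are each locally isomorphic to some $PG(\M_n)$, and asked for a characterization of these geometries by flatness and homogeneity. Evans \cite{Ev} identified the finite flat pregeometries with Mason's strict gammoids \cite{Ma}. Mermelstein \cite{Me} proved that every flat pregeometry comes from a predimension, introduced a geometric notion of arity, and described the $PG(\M_n)$ as generic structures for classes of flat pregeometries. These isomorphism theorems concern the output of particular amalgamation constructions. We shall assume only that the strongly minimal set is flat.

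Sections 2 and 3 fix notation and attach to a flat geometry a set of integers, its \emph{spectrum}, whose supremum is its \emph{arity}. The main results are then as follows.
\begin{enumerate}
\item In Section 4 we show that the pregeometry given by relations of arities $n_i$ and weights $\alpha_i$ is $PG(\M_n)$, where $n=\sup_i(n_i-\alpha_i+1)$, provided $n\geq3$ (Theorem \ref{weights}). This completes Theorems 3.1 and 4.3 of \cite{EF1} to a classification.
\item In Section 5 we prove that \emph{every} flat, non-disintegrated strongly minimal set is geometrically equivalent to exactly one $PG(\M_n)$, with $3\leq n\leq\omega$. It is locally isomorphic to it if and only if its spectrum is finite or has bounded gaps (Theorem \ref{main} and Corollary \ref{class}).
\item In Section 6 we construct flat strongly minimal sets with arbitrarily sparse spectra. It follows that there are $2^{\aleph_0}$ local isomorphism types (Corollary \ref{continuum}). So the list $PG(\M_n)$ is complete for geometric equivalence, but not for local isomorphism.
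\end{enumerate}

Our basic tool is the Second Changing Lemma of \cite{EF1}. Section 3 and the uniqueness statement in Section 4 are close to material in \cite{Ev,Me}; we give short proofs of the forms we need. The device of making relations disjoint and reconnecting them through parameters is taken from the proof of Theorem 3.1 of \cite{EF2}. The new point in Section 5 is that flatness forces this device to work in any strongly minimal set. Section 6 uses Hrushovski's collapse \cite{EH}, together with the idea that a relation can be simulated by relations of lower arity, which appears in Lemma 3.5 of \cite{EF1} and in \cite{HM}.

\section{Set systems and notation}

We write $\cl$ and $d$ for closure and dimension in a pregeometry $G$. Juxtaposition denotes union, and tuples are often treated as sets. A \emph{loop} is an element of $\cl(\emptyset)$. If $Z$ is closed, $G/Z$ is the localization at $Z$ with the elements of $Z$ removed. Its dimension function is $d(\cdot/Z)$.

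\begin{defn}
A pregeometry is \emph{flat} if, for all finite-dimensional closed sets $E_1,\dots,E_q$,
\[ d\Big(\bigcup_i E_i\Big)\leq\sum_{\emptyset\neq s\subseteq\{1,\dots,q\}}(-1)^{|s|+1}d\Big(\bigcap_{i\in s}E_i\Big).\]
\end{defn}

Flatness is preserved by localizing at a finite set and by passing to the associated geometry.

A \emph{set system} $H$ is a family, with repetitions allowed, of finite non-empty subsets of some set. Its members are called \emph{edges}, and $H[X]$ is the family of edges contained in $X$. For finite $X$ put
\[\delta(X)=|X|-|H[X]|,\qquad \delta(X/A)=|X\setminus A|-|H[XA]\setminus H[A]|.\]
We require $\delta(X)\geq0$ for all finite $X$. Then $d_H(X)=\min\{\delta(Y):Y\supseteq X\text{ finite}\}$ is the dimension function of a pregeometry. If this is $G$, we say that $H$ \emph{presents} $G$. A set $A$ is \emph{self-sufficient}, written $A\leq H$, if $\delta(X/A)\geq0$ for all finite $X$.

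We use the standard consequences of submodularity freely (see \cite{EH} or Section 1 of \cite{Ev}). Self-sufficiency is transitive and preserved by intersections, and closed sets are self-sufficient. If $A\leq H$, then $H[A]$ presents $A$, and $\delta(X\cap A)\leq\delta(X)$ for all finite $X$. A finite set $A$ is self-sufficient if and only if $\delta(A)=d(A)$. Every finite set has a finite self-sufficient closure, contained in its closure. If $Z$ is closed, then $H/Z=(e\setminus Z: e\in H,\ e\not\subseteq Z)$ presents $G/Z$.

\begin{thm}[{\cite[Lemma 15]{EH}, \cite[Section 2.3]{Me}}]
A pregeometry is flat if and only if it has a presentation.
\end{thm}

\begin{defn}
Following \cite{EF1}, let $f=(n_i,\alpha_i)_{i\in I}$ be a countable family of pairs of positive integers, and let $L_f$ have an $n_i$-ary relation symbol $R_i$ for each $i$. An $L_f$-structure gives a set system, with $\alpha_i$ copies of the underlying set of each tuple in $R_i$. The \emph{generic structure} $\M_f$ is the countable $L_f$-structure with $\delta\geq0$ and the following extension property: if $A\leq\M_f$ and $A\leq B$ with $B$ finite, then $B$ embeds in $\M_f$ over $A$ with self-sufficient image. Its pregeometry is $PG(\M_f)$. The single pair $(n,1)$ gives $\M_n$, and $(i,1)_{i\geq1}$ gives $\M_\omega$.
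\end{defn}

By a \emph{strongly minimal set} $D$ we mean the countable saturated model of a countable strongly minimal theory, with algebraic closure as its pregeometry. Two pregeometries $G,G'$ of countably infinite dimension are \emph{geometrically equivalent} if $G/Z$ and $G'/Z'$ have isomorphic geometries for some closed sets $Z,Z'$ of infinite codimension. They are \emph{locally isomorphic} if $Z,Z'$ can be taken finite-dimensional.

\section{Changing a presentation}

Throughout this section $G$ is flat. We write $H+E$ for the result of adding a family $E$ of edges to $H$.

\begin{lem}[Changing Lemma; cf.\ {\cite[Lemma 4.2]{EF1}}]\label{change}
The dimension function of $H+E$ depends only on $d_H$ and $E$. In particular, if $H$ presents $G$, $A\leq H$ and $K$ presents $A$, then replacing $H[A]$ by $K$ gives a presentation of $G$ in which $A$ is self-sufficient.
\end{lem}
\begin{proof}
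For finite $X$ we have
\begin{equation}\label{add}
d_{H+E}(X)=\min\{d_H(Y)-|E[Y]|:Y\supseteq X\text{ finite}\}.
\end{equation}
Indeed $\delta_H(Y)\geq d_H(Y)$, and $Y$ can be enlarged so that equality holds without changing $d_H(Y)$. For the second statement take $E=H\setminus H[A]$, and note that $\delta(X/A)$ depends only on $E$.
\end{proof}

Call a finite set $A$ \emph{strong} in $G$ if it is self-sufficient in some presentation. By Lemma \ref{change} this notion is transitive.

\begin{lem}[Shrinking Lemma]\label{shrink}
Let $e$ be an edge of a presentation $H$ of $G$, let $F=\cl(e)$, and let $H^-$ be $H$ with $e$ removed. In $H^-$ the closure of $e$ is $F$, and it has dimension $d(F)+1$. Replacing $e$ by any finite set with closure $F$ in $H^-$ gives a presentation of $G$. In particular, $e$ can be replaced by a set of size $d(F)+1$ containing any prescribed non-loop of $F$.
\end{lem}
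\begin{proof}
By (\ref{add}), $d(X)=\min(d_{H^-}(X),d_{H^-}(Xe)-1)$. So $d(X)=d_{H^-}(X)-1$ whenever $X\supseteq e$, which gives the first assertion. The formula depends on $e$ only through its closure in $H^-$, which gives the second. For the last, take a basis of $F$ in $H^-$.
\end{proof}

A \emph{basic circuit} is a set $e$ which is an edge of some presentation and has $|e|=d(e)+1$. In that presentation $e$ is self-sufficient and contains no other edge, so its proper subsets are independent.

For a finite-dimensional closed set $F$, let $H_{<F}$ be the set system on $F$ formed by the edges whose closure is properly contained in $F$.

\begin{lem}[Mixing Lemma]\label{mix}
Let $H,H'$ present $G$, and let $F$ be closed and finite-dimensional. Then $H_{<F}$ and $H'_{<F}$ have the same dimension function $d_F$. Replacing the edges of $H$ which span $F$ by the edges of $H'$ which span $F$ gives a presentation of $G$.
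\end{lem}
\begin{proof}
Given a finite $X\subseteq F$, choose $Y\supseteq X$ whose predimension in $H_{<F}$ is $d_{H_{<F}}(X)$. Let $F_1,\dots,F_q$ be the closures of the edges of $H_{<F}[Y]$. Starting from $H'$, replace the edges inside $F_i$ by $H[F_i]$, for each $i$ in turn. By Lemma \ref{change}, every step produces a presentation of $G$ and preserves the dimension function of the part ${<}F$. The final system contains $H_{<F}[Y]$. So $d_{H'_{<F}}(X)\leq d_{H_{<F}}(X)$, and equality follows by symmetry.

By Lemma \ref{change}, adding to $H_{<F}$ the edges of $H'$ which span $F$ now gives a presentation of $F$, and this can be substituted for $H[F]$.
\end{proof}

Applying this repeatedly gives the following.

\begin{cor}\label{insert}
Let $H$ present $G$, and let $c_1,\dots,c_q$ be basic circuits with distinct closures. Some presentation contains all the $c_i$, and all edges of $H$ whose closure is none of the $\cl(c_i)$.
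\end{cor}

Removing an edge changes the dimension function. So Lemma \ref{mix} also shows that the collection of closures of edges is the same for all presentations.

\begin{defn}
The \emph{spectrum} of $G$ is $\Sp(G)=\{d(e)+1: e\in H,\ d(e)\geq2\}$, where $H$ is any presentation. Equivalently, it is the set of sizes, at least $3$, of basic circuits. If it is non-empty, its supremum is the \emph{arity} of $G$.
\end{defn}

The spectrum is empty exactly when $G$ is disintegrated. It depends only on the geometry of $G$. To see this, place a presentation of the geometry on a set of representatives, join each other non-loop to its representative by an edge of size two, and make each loop an edge. The result presents $G$.

\begin{lem}\label{spec}
Let $D$ be a flat strongly minimal set and $Z$ a closed set of infinite codimension. Then $\Sp(D)\subseteq\Sp(D/Z)$. For each $k\in\Sp(D/Z)$ there is $k'\in\Sp(D)$ with $k\leq k'\leq k+d(Z)$.
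\end{lem}
\begin{proof}
A basic circuit can be moved by an automorphism so that it is independent from $Z$. It is then an edge of some presentation $H$, and an edge of the same dimension in $H/Z$. The second statement holds because $d(e/Z)\leq d(e)\leq d(e/Z)+d(Z)$ for every edge $e$ of $H$.
\end{proof}

\begin{lem}\label{nested}
If $A\subseteq A_1$ are both strong in $G$, then they are self-sufficient in a common presentation.
\end{lem}
\begin{proof}
Take presentations with $A\leq H'$ and $A_1\leq H$. Let $F$ be the closure of an edge of $H'[A]$ and put $X_1=A_1\cap F$. Let $E$ consist of the $q$ edges of $H'[A]$ spanning $F$, and suppose that $q_1$ edges of $H[X_1]$ span $F$. Since $X_1\leq H$, we have $d_F(X_1)=d(F)+q_1$. Computing in $H'$, a subset of $F$ containing $j\geq1$ members of $E$ has $d_F\geq d(F)+j$. In particular $q\leq q_1$.

Replace those $q_1$ edges by $E$ together with $q_1-q$ copies of $X_1$. By (\ref{add}), the new system on $X_1$ has dimension function $\min(d_F(X),d(F))$. This equals $d(X)$, as one sees by asking whether the self-sufficient closure of $X$ in $H$ contains an edge spanning $F$. So we still have a presentation of $G$, and $\delta(A_1)$ is unchanged. After treating each such $F$, the presentation contains $H'[A]$. Then $\delta(A)\leq d(A)$, so $A$ is self-sufficient too.
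\end{proof}

\section{Rich pregeometries and weighted predimensions}

\begin{defn}
Let $3\leq n\leq\omega$. A countable flat pregeometry $P$ without loops is \emph{$n$-rich} if the edges of its presentations have dimension less than $n$, and the following holds.
\begin{itemize}
\item[(R)] Let $A$ be strong in $P$ and let $K$ be a set system on a finite set $B\supseteq A$. Suppose that $K[A]$ presents $A$, that $A\leq K$, that $K$ has no loops, and that its edges have dimension less than $n$. Then the pregeometry of $K$ embeds in $P$ over $A$ with strong image.
\end{itemize}
\end{defn}

We call the edges of $K$ not contained in $A$ \emph{new}.

\begin{lem}\label{rich}
\textup{(i)} Any two $n$-rich pregeometries are isomorphic.

\textup{(ii)} Suppose that $P$ is countable, has no loops, and is presented by $H$, whose edges have dimension less than $n$. To prove \textup{(R)} we may assume that $A\leq H$, that $K[A]=H[A]$, and that each new edge $e$ has $|e|=d_K(e)+1$. We may also assume that $B$ is ordered with $A$ as an initial segment, and that each new edge contains the first element of its closure.
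\end{lem}
\begin{proof}
(i) The isomorphisms between finite strong subsets form a back-and-forth system. Indeed, given a strong set $A$ and an element $b$, take a presentation in which $A$ is self-sufficient, and apply (R) on the other side to the self-sufficient closure of $Ab$.

(ii) Let $A_1$ be the self-sufficient closure of $A$ in $H$; we may suppose $A_1\cap B=A$. By Lemmas \ref{nested} and \ref{change}, $A_1$ has a presentation $K_1$ with $A\leq K_1$ and $K_1[A]=K[A]$. Add the new edges of $K$ to $K_1$. In the resulting system on $A_1B$, both $A_1$ and $B$ are self-sufficient. So it satisfies the hypotheses of (R) over $A_1$, and by transitivity it suffices to embed it. Now replace $K_1$ by $H[A_1]$ and apply Lemma \ref{shrink} to each new edge. This does not change the pregeometry. No edge moves into $A_1$, since $\delta(A_1)$ cannot drop below $d(A_1)$.
\end{proof}

\begin{thm}\label{weights}
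Let $n=n(f)=\sup_i(n_i-\alpha_i+1)$. If $n\leq2$, then $PG(\M_f)$ is disintegrated. If $n\geq3$, then $PG(\M_f)/\cl(\emptyset)$ is $n$-rich and $PG(\M_f)\simeq PG(\M_n)$.
\end{thm}
\begin{proof}
Let $H$ be the set system of $\M_f$ and $Z=\cl(\emptyset)$. An edge coming from $R_i$ has dimension at most $n_i-\alpha_i<n$. This settles the case $n\leq2$, so let $n\geq3$. If $n_i\geq\alpha_i$, then an $R_i$-tuple with exactly $\alpha_i$ distinct entries has predimension $0$. So $Z$ is infinite by the extension property, and by Lemma \ref{rich}(i) it suffices to prove (R).

Let $A\leq H/Z$ and $K$ be as in Lemma \ref{rich}(ii). Choose a finite self-sufficient $Z_0\subseteq Z$ containing $e\cap Z$ for the finitely many $e\in H[AZ]\setminus H[Z]$. Then $AZ_0\leq H$. For each new edge $e$ choose $i$ with $|e|\leq n_i-\alpha_i+1$, and a set $W_e$ of $\alpha_i-1$ further points. Extend the structure $AZ_0$ to an $L_f$-structure $N$ on $BZ_0\cup\bigcup_eW_e$ by adding, for each $e$, one $R_i$-tuple with underlying set $eW_e$.

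On $eW_e$, consider the system consisting of $\alpha_i$ copies of $eW_e$, and the system consisting of $e$ and the sets $ew$ for $w\in W_e$. Both have dimension function $\min(|X|,|e|-1)$. By Lemma \ref{change} we can exchange the first for the second, for every $e$. We obtain a system $H'$ with the same dimension function as $N$, and $AZ_0\leq BZ_0\leq H'$. Hence $AZ_0\leq N$, and we may assume $N\leq\M_f$.

Substitute $H'$ for $H[N]$. In the resulting presentation $BZ_0$ is self-sufficient and $\delta(XZ_0)=\delta_K(X)$ for $X\subseteq B$. As $d(Z_0)=0$, the dimension on $B$ is $d_K$, and in particular $B\cap Z=\emptyset$. After localizing at $Z$, the presentation contains $K$. So $B$ is strong.
\end{proof}

Write $\G_n$ for the $n$-rich pregeometry. Applying (R) to a single edge disjoint from $A$ shows that $\G_n$, and each of its localizations at a finite set, has spectrum $\{k<\omega:3\leq k\leq n\}$. Thus, when $n(f),n(g)\geq3$, the pregeometries $PG(\M_f)$ and $PG(\M_g)$ are isomorphic if $n(f)=n(g)$, and are not locally isomorphic otherwise.

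\section{The geometric equivalence type}

\begin{thm}\label{main}
Let $D$ be a flat, non-disintegrated strongly minimal set of arity $n$, and let $Z$ be a closed set of infinite codimension. Assume one of the following.
\begin{itemize}
\item[(a)] $d(Z)$ is infinite.
\item[(b)] There is $g<\omega$ such that $d(Z)\geq g+3$, and $\Sp(D)$ meets $[k,k+g]$ for every integer $k$ with $2\leq k\leq n$.
\end{itemize}
Then $D/Z\simeq\G_n$.
\end{thm}

\begin{proof}
The idea is to realise the new edges of $K$ independently of each other, and to tie their entries to the intended points by further basic circuits. Flatness will show that the auxiliary elements used for this are independent, so that they can be moved into $Z$.

Let $H$ present $D$. The edges of $H/Z$ have dimension less than $n$, so we must prove (R). Take $A\leq H/Z$ and $K$ as in Lemma \ref{rich}(ii). Let $e_1,\dots,e_q$ be the new edges, and let $b_i\in e_i$ be the first element of the closure of $e_i$ in $K$.

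By (a) or (b) we can choose $k_0,\dots,k_q\in\Sp(D)$ and an independent tuple $\tau$ in $Z$ such that
\[ d(Z/\tau)\geq3,\qquad k_0-3\leq|\tau|,\qquad 0\leq k_i-|e_i|\leq|\tau|\quad(1\leq i\leq q).\]
Let $t_0$ and $t_i$ be the initial segments of $\tau$ of lengths $k_0-3$ and $k_i-|e_i|$. Automorphisms of $D$ are transitive on independent tuples of a given length. So for $k\in\Sp(D)$, any independent $(k-1)$-tuple can be completed by one element to a basic circuit.

\medskip\noindent\emph{Step 1: a supply of parameters.}
If $a,b$ are independent over $\tau$, then completing $abt_0$ gives a third point on the line $ab$ in the geometry over $\tau$. Take a plane of this geometry inside $Z$, and suppose that it has only finitely many points, say $p$, and $l$ lines. Flatness, applied to the lines, gives $3\leq2l-(3l-p)=p-l$. But $l\geq p$ by the de Bruijn--Erd\H{o}s theorem \cite{BE}. Hence there is an infinite $J\subseteq Z$ whose elements are pairwise independent over $\tau$.

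Let $F$ be a finite-dimensional closed set with $d(F/\tau)=d(F/Z)$, and let $y\notin Z$. Say that $(F,y)$ \emph{selects} $c\in J$ if $c\in\cl(\tau uy)$ for some $u\in(F\cap\cl(Zy))\setminus Z$. Any two such elements $u$ are interalgebraic over $Z$, hence over $\tau$. So $\cl(\tau uy)$ does not depend on $u$. This set has dimension at most $2$ over $\tau$ and contains $y\notin Z$. Therefore \emph{$(F,y)$ selects at most one element.} Remove from $J$ the finitely many elements selected by pairs $(\cl(h),a)$ with $h\in H[AZ]\setminus H[Z]$ and $a\in A$.

\medskip\noindent\emph{Step 2: the free configuration.}
Put $y_a=a$ for $a\in A$. Choose the elements $y_b$, for $b\in B\setminus A$, and all but one entry of each tuple $u_i=(u_{i,b})_{b\in e_i}$, so that together they are independent over $AZ$. Choose the remaining entry of $u_i$ so that $u_it_i$ is a basic circuit. For $b\in e_i$ choose $z_{i,b}$ so that $u_{i,b}\,y_b\,z_{i,b}\,t_0$ is a basic circuit. Let $z$ be the tuple of all the $z_{i,b}$, of length $\sigma=\sum_i|e_i|$.

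These circuits have distinct closures, none contained in $\cl(AZ)$. Indeed, a circuit with index $i$ is not in the closure of $Z$, the $y_b$ and the $u_j$ with $j\neq i$. The set $\cl(u_it_i)$ contains no $y_b$. Finally, $d(u_{i,b}y_bu_{i,b'}y_{b'}/Z)\geq3$ for distinct $b,b'\in e_i$; when $|e_i|=2$ this uses $e_i\not\subseteq A$. By Corollary \ref{insert}, some presentation $H_1$ contains all these circuits and $H[AZ]$.

Let $\Omega$ consist of the $y_b$, $u_{i,b}$ and $z_{i,b}$. By construction,
\[d(\Omega/Z)=d(A/Z)+|B\setminus A|+\sigma-q=\delta_K(B)+\sigma.\]
Counting the listed elements and edges gives the same number as an upper bound for $\delta(\Omega)$ in $H_1/Z$. So the listed elements are distinct, $\Omega\leq H_1/Z$, and the only edges in $\Omega$ are those of $K[A]$, the $u_i$, and the triples $u_{i,b}y_bz_{i,b}$.

Suppose $z\subseteq Y\subseteq\Omega$, and let $B_Y=\{b:y_b\in Y\}$. We claim that $\delta(Y)\geq\sigma+\delta_K(B_Y)$. Each triple in $Y$ is paid for by its point $u_{i,b}$. An edge $u_i\subseteq Y$ with $e_i\subseteq B_Y$ is counted in $\delta_K(B_Y)$. If $u_i\subseteq Y$ and $b\in e_i\setminus B_Y$, then $u_{i,b}$ has not been used and pays for $u_i$. This proves the claim. Equality holds if $Y$ contains exactly those $u_{i,b}$ with $b\in B_Y$. Writing $y_X=\{y_b:b\in X\}$, we conclude that
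\begin{equation}\label{free}
d(y_Xz/Z)=\sigma+d_K(X)\qquad(X\subseteq B).
\end{equation}

\medskip\noindent\emph{Step 3: moving $z$ into $Z$.}
Let $B_0$ be a basis of $B$ over $A$ in $K$. Then $d(y_{AB_0}/Z)=d_K(B)$, so by (\ref{free}) the tuple $z$ is independent over $Zy_{AB_0}$. Choose a formula $\theta(y,u,z)$ over $Z$ which holds of our configuration and implies the following. (Algebraicity is expressed by formulas which include a bound on their number of solutions.)
\begin{itemize}
\item[(i)] The $y_b$ are distinct.
\item[(ii)] $y_b$ is algebraic over $Zzy_X$ whenever $b$ is in the closure of $X$ in $K$.
\item[(iii)] Each of $u_{i,b},y_b,z_{i,b}$ is algebraic over the other two and $t_0$.
\item[(iv)] The entry of $u_i$ chosen last satisfies a fixed formula which, in our configuration, isolates its type over the other entries of $u_it_i$.
\end{itemize}
Keep $y_{AB_0}$ as parameters, and quantify existentially over $u$ and the other $y_b$. The resulting formula holds of the independent tuple $z$. By strong minimality we can find another solution by choosing its entries one at a time, each time avoiding only finitely many values. So there is a solution $z^*$ consisting of distinct elements of $J$. Let $\theta(y^*,u^*,z^*)$ hold, with $y^*_b=y_b$ for $b\in AB_0$.

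We have $d(y^*_B/Z)\geq d_K(B)$. By (ii), each basis of $K$ is sent to a set spanning $y_B^*$ over $Z$, which must therefore be independent over $Z$. With (i) and (ii), this shows that $b\mapsto y^*_b$ embeds the pregeometry of $K$ in $D/Z$, fixing $A$. It remains to prove that the image is strong.

By (iii), $u^*_{i,b}$ and $y^*_b$ are interalgebraic over $Z$. So any $|e_i|-1$ entries of $u_i^*$ are independent over $Z$, and by (iv), $u_i^*t_i$ has the same type as $u_it_i$. It is therefore a basic circuit. Its closure $F_i$ satisfies $d(F_i/\tau)=d(F_i/Z)$, and by (iii) the pair $(F_i,y^*_{b_i})$ selects $z^*_{i,b_i}$.

\medskip\noindent\emph{Step 4: the image is strong.}
If $F_i=F_j$, then $e_i$ and $e_j$ have the same closure in $K$, so $b_i=b_j$. Step 1 gives $z^*_{i,b_i}=z^*_{j,b_j}$, whence $i=j$. Suppose that $F_i=\cl(h)$ with $h\in H[AZ]$. Then $h\not\subseteq Z$, and the closure of $e_i$ in $K$ meets $A$. So $b_i\in A$, and $z^*_{i,b_i}$ is one of the elements removed from $J$, a contradiction. By Corollary \ref{insert}, some presentation $H_2$ of $D$ therefore contains $H[AZ]$ and all the $u_i^*t_i$. Then $H_2/Z$ presents $D/Z$ and contains $K[A]$ and all the $u_i^*$.

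Suppose $|e_i|\geq3$. Each one-dimensional closed set of $D/Z$ is presented by the edges inside it, and $u^*_i$ is not such an edge. So $u^*_{i,b}$ and $y^*_b$ remain interdependent when $u_i^*$ is removed. By Lemma \ref{shrink} we can replace $u_i^*$ by $y^*_{e_i}$. Do this for each such $i$.

Finally, let $C$ be a one-dimensional closed set of $K$, fix $c\in C$, and let $Q$ be the closure of $y^*_C$ in $D/Z$. The image of $K[C]$, together with the pairs $\{y^*_c,v\}$ for $v\in Q\setminus y^*_C$, presents $Q$. Substitute this for the edges inside $Q$, for each $C$. We now have a presentation of $D/Z$ containing the image of every edge of $K$. In it $\delta(y^*_B)\leq\delta_K(B)=d(y^*_B/Z)$, so $y^*_B$ is strong.
\end{proof}

\begin{cor}\label{class}
Let $D$ be a flat, non-disintegrated strongly minimal set of arity $n$.
\begin{itemize}
\item[(i)] $D$ is geometrically equivalent to $PG(\M_n)$. Two such sets are geometrically equivalent if and only if they have the same arity.
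\item[(ii)] If $n$ is finite, then the localization of $D$ at any $n+1$ independent points is isomorphic to $PG(\M_n)$.
\item[(iii)] $D$ is locally isomorphic to some $PG(\M_m)$ if and only if $\Sp(D)$ is finite or has bounded gaps. In that case $m=n$.
\end{itemize}
\end{cor}
\begin{proof}
Use Theorem \ref{main}(a) for (i), noting that localization preserves arity by Lemma \ref{spec}. For (ii), use (b) with $g=n-2$; both pregeometries have $\aleph_0$ loops. In (iii), sufficiency follows from (b). Conversely, if $Z$ is finite-dimensional and $\Sp(D/Z)=\{k<\omega:3\leq k\leq m\}$, then Lemma \ref{spec} gives $m=n$ and bounds the gaps in $\Sp(D)$.
\end{proof}

Every arity $3\leq n\leq\omega$ occurs, by \cite{EF2}. Counting the disintegrated type as well, we have found all the geometric equivalence types.

\begin{rem}
Case (a) holds for any countable, infinite-dimensional, non-disintegrated flat pregeometry which is \emph{homogeneous}, meaning that the pointwise stabilizer of each finite-dimensional closed set is transitive on its complement. Only the choice of $z^*$ has to change. Take a finite $Z_0$ with $\tau\subseteq Z_0\subseteq Z$ over which $\Omega$ is independent from $Z$. Choose the infinite set $J\subseteq Z$ independent over $Z_0$, and remove finitely many elements as in Step 1. An automorphism fixing $Z_0y_{AB_0}$ sends $z$ into $J$, and we let $y^*,u^*$ be the images of $y,u$. So, up to geometric equivalence, flatness and homogeneity characterize the $\G_n$ among non-disintegrated geometries, as was hoped in \cite{EF2}.
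\end{rem}

\section{The local isomorphism type}

We now show that the condition on gaps cannot be dropped.

\begin{thm}\label{sparse}
For every non-empty set $S$ of integers which are at least $49$, there is a flat strongly minimal set $D_S$ with $S\subseteq\Sp(D_S)\subseteq S\cup\{3,\dots,48\}$.
\end{thm}

\begin{cor}\label{continuum}
There are exactly $2^{\aleph_0}$ local isomorphism types of flat strongly minimal sets.
\end{cor}
\begin{proof}
Let $S,S'$ be subsets of $\{2^i:i\geq6\}$ with $D_S$ and $D_{S'}$ locally isomorphic. By Lemma \ref{spec}, each spectrum lies within bounded distance of the other. So $S$ and $S'$ have finite symmetric difference. This gives $2^{\aleph_0}$ types, and there are no more countable geometries than that.
\end{proof}

To prove the theorem we start with an $s$-ary relation for each $s\in S$. The difficulty is that tuples in these relations which have less than full dimension would fill the gaps in the spectrum. We therefore expand the structure repeatedly, so that the dependence of each such tuple is accounted for by relations of smaller arity.

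\subsection*{The classes}
Let $L_0$ consist of an $s$-ary \emph{edge symbol} $R_s$ for each $s\in S$. At step $\ell$ choose an edge symbol $P_\ell\in L_\ell$ of arity $k\geq49$, and put $m=\lfloor\sqrt k\rfloor$. Divide $k+m-1$ coordinates into $m$ \emph{blocks}, each of size at least $m$, and distinguish one coordinate in each of the first $m-1$ blocks. For a tuple $c$ of length $k+m-1$, let $w(c)$ consist of its distinguished entries, and let $x(c)$ be the remaining $k$-tuple. Let $c^a$ be $c$ with block $a$ deleted; it has length less than $k$.

Form $L_{\ell+1}$ by adding a $k$-ary \emph{marker} $P^*_\ell$, and edge symbols $U_{\ell,1},\dots,U_{\ell,m}$ whose arities are the lengths of $c^1,\dots,c^m$. We arrange that each edge symbol of arity at least $49$ is chosen at infinitely many steps. Each $L_\ell$ has finitely many symbols of each arity. In all structures considered, relations hold only of tuples of distinct elements.

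An \emph{edge} now means an edge symbol together with a tuple satisfying it. A \emph{gadget} of step $\ell$ over $x$ is a tuple $c$ of distinct elements with $x(c)=x$, such that $U_{\ell,a}(c^a)$ holds for all $a$. Any two of these $m$ edges cover $c$ and determine it. Each entry of $c$ lies in $m-1$ of them, and two entries of $w(c)$ between them meet all $m$.

The edge $P_j(x)$ is \emph{retired at step $j$} if $P^*_j(x)$ holds. An edge with symbol in $L_j$ is \emph{$j$-live} if it is not retired before step $j$. We write $\delta_j,d_j,\leq_j$ for the notions given by the $j$-live edges.

\begin{defn}
$\K^0_\ell$ is the class of $L_\ell$-structures satisfying:
\begin{itemize}
\item[(K1)] $\delta_\ell\geq0$.
\item[(K2)] For $j<\ell$, $P_j^*(x)$ holds if and only if $P_j(x)$ is a $j$-live edge and either $P_j\notin L_0$, or $x$ lies in a set $Y$ with $|Y|\leq j$ and $\delta_j(Y)<|x|-1$. We call $Y$ a \emph{witness}.
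\item[(K3)] For $j<\ell$, each edge retired at step $j$ has a gadget of step $j$ over it.
\end{itemize}
A \emph{$j$-violation} is a finite set $F$ together with $|F|+1$ non-empty finite sets $C_i$, disjoint from $F$ and from each other, which are $L_j$-isomorphic over $F$ and have $\delta_j(C_i/F)\leq0$. The class $\K_\ell$ consists of the members of $\K^0_\ell$ with no $j$-violation for any $j\leq\ell$.
\end{defn}

In the next two lemmas $N\in\K^0_{\ell+1}$, the set $A\leq_{\ell+1}N$ is finite, and gadgets are of step $\ell$.

\begin{lem}\label{peel}
Let $\Gamma$ be a finite non-empty set of gadgets, none contained in $A$. Some member of $\Gamma$ has two edges which are not contained in $A$ and are not edges of any other member.
\end{lem}
\begin{proof}
Call two tuples \emph{neighbours} in a coordinate if they differ in that coordinate only. A finite non-empty set of tuples, each having neighbours within the set in at least $r$ coordinates, has at least $2^r$ members. This follows by induction, splitting along a non-constant coordinate. We apply it with blocks as coordinates.

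Suppose that the lemma fails. Let $p\notin A$ lie in block $a$ of some member of $\Gamma$, and let $\Sigma$ consist of the members which have the same $a$-th block. For $c\in\Sigma$, the $m-1$ edges of $c$ through $p$ are not contained in $A$, so all but at most one are shared. Hence $c$ has neighbours in $\Sigma$ in at least $m-2$ coordinates other than $a$. For each $b\neq a$, every member of $\{c^b:c\in\Sigma\}$ therefore has neighbours in that set in at least $m-3$ coordinates.

So $p$ lies in at least $(m-1)2^{m-3}$ edges of members of $\Gamma$. As $m\geq7$, this is at least $(m+1)^2-1\geq k$. Each edge has fewer than $k$ points. Thus, outside $A$, there are more edges than points, and $\delta_{\ell+1}(\bigcup\Gamma/A)<0$. This is a contradiction.
\end{proof}

For finite $X\supseteq A$, form $X^+$ by adding to $X$ one gadget over each edge which is retired at step $\ell$ and is contained in $X$ but not in $A$.

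\begin{lem}\label{expand}
We have $\delta_{\ell+1}(X^+/A)\leq\delta_\ell(X/A)$. Suppose that equality holds. Then the sets $w(c)$ of the chosen gadgets are disjoint from $X$ and from each other. Moreover, the $(\ell+1)$-live edges of $X^+$ not contained in $A$ are just the edges of these gadgets and the surviving $\ell$-live edges of $X$ not contained in $A$.
\end{lem}
\begin{proof}
By Lemma \ref{peel}, we can order the gadgets so that each has two edges which are neither contained in $A$ nor edges of earlier gadgets. Add them to $X$ in this order. A gadget which contributes $r$ further points, necessarily from $w(c)$, contributes at least $2$ further edges if $r=0$, at least $m-1$ if $r=1$, and $m$ if $r\geq2$. Its net contribution is at most $-1$, with equality only if $r=m-1$. This compensates for the retired edge, and both assertions follow.
\end{proof}

We record some consequences, for structures in the classes $\K^0$.
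\begin{itemize}
\item[(C1)] $A\leq_{\ell+1}N$ implies $A\leq_\ell N$. For infinite $A$, write it as a directed union of finite self-sufficient sets. In particular, $L_\ell$-reducts of members of $\K^0_{\ell+1}$ lie in $\K^0_\ell$.
\item[(C2)] $\K^0_\ell$ and $\K_\ell$ are closed under $\leq_\ell$-substructures $A$. Indeed, intersecting a witness for $x\subseteq A$ with $A$ gives a witness. Also, a gadget of step $j$ over $x\subseteq A$ lies in $A$, since otherwise it would have negative $\delta_{j+1}$ over $A$.
\item[(C3)] If $N\in\K^0_\ell$ and $A\subseteq N$, then every edge not contained in $A$ is covered by $\ell$-live edges not contained in $A$. Indeed, a gadget over such an edge has at most one edge in $A$, and its other edges cover it. Now use downward induction on the step of retirement.
\item[(C4)] If $\delta_\ell(X/A)=0$ in Lemma \ref{expand}, then $X^+\leq_{\ell+1}N$. Its isomorphism type over $X$ is determined by the $L_{\ell+1}$-structure on $A$ and the $L_\ell$-structure on $X$.
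\end{itemize}
To see (C4), note that equality holds in Lemma \ref{expand}, and that $X\leq_\ell N$, so (K2) determines $P^*_\ell$ on $X$. It remains to check that no $L_\ell$-edge of $X^+$ contains a point $v\in w(c)$ of a chosen gadget $c$. Any such edge is retired. Choose one retired as late as possible, say at step $j$. A gadget $c'$ over it lies in $X^+$ by (C2), and has $m-1$ edges through $v$. By maximality $j=\ell$. These edges are then edges of $c$, so $c'=c$. But $v\notin x(c)$, a contradiction.

\subsection*{The theories}
Shrinking the $C_i$ and then $F$, and discarding surplus copies, turns any $j$-violation into a \emph{reduced} one. This means that $\delta_j(C_i/F)=0$, that $\delta_j(C'/F)>0$ for $\emptyset\neq C'\subsetneq C_i$, and that each point of $FC_i$ lies in a $j$-live edge of $FC_i$ which meets $C_i$. (The case $\delta_j(C_i/F)<0$ is excluded by $\delta_j\geq0$.)

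\begin{lem}\label{count}
Suppose that $M\leq_jN$ and that $M$ contains no $j$-violation. In any reduced $j$-violation in $N$, some $C_i$ is disjoint from $M$.
\end{lem}
\begin{proof}
Suppose that $C_i$ meets $M$ and $FC_i\not\subseteq M$. Then the $j$-live edges of $FC_i$ which meet $C_i$ and are not contained in $M$ outnumber the points of $C_i\setminus M$. If $C_i\not\subseteq M$ this is because $\delta_j(C_i\cap M/F)>0$. Otherwise, use an edge through a point of $F\setminus M$. As $M\leq_jN$, there are at most $|F\setminus M|$ such indices $i$. This suffices if $F\not\subseteq M$. If $F\subseteq M$, each $C_i$ is inside $M$ or disjoint from it, and they are not all inside.
\end{proof}

\begin{lem}\label{amalg}
Let $A\leq_\ell M\in\K_\ell$ and $A\leq_\ell B\in\K_\ell$, where $B$ is finite and no self-sufficient set lies strictly between $A$ and $B$. Either the free amalgam $N$ of $M$ and $B$ over $A$ lies in $\K_\ell$, or $B$ embeds in $M$ over $A$ with self-sufficient image.
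\end{lem}
\begin{proof}
By (C1), $M,B\leq_jN$ for all $j\leq\ell$. So an edge has a witness in $N$ only if it has one in its own factor, and $N\in\K^0_\ell$. Suppose that $N$ has a reduced $j$-violation. By Lemma \ref{count}, one copy $C$ lies in $B\setminus A$ and another copy $C'$ lies in $M\setminus A$. Every point of $F$ lies in an edge meeting $C$ and in one meeting $C'$, so $F\subseteq A$.

As $A$ is self-sufficient, $\delta_j(C/A)=0$, and the $j$-live edges of $AC$ not contained in $A$ lie in $FC$. By (C2) and (C3), the same is true of all its $L_j$-edges not contained in $A$. The same holds for $C'$. So $AC$ and $AC'$ are $L_j$-isomorphic over $A$. Applying (C4) repeatedly, we extend them to $\leq_\ell$-substructures of $B$ and of $M$ which are isomorphic over $A$. By minimality the first is $B$.
\end{proof}

\begin{prop}\label{theory}
Consider the infinite $M\in\K_\ell$ which have no proper extension $N\in\K_\ell$ with $N\setminus M$ finite, $M\leq_\ell N$ and $\delta_\ell(N/M)=0$. These are the models of a complete strongly minimal theory $T_\ell$, whose algebraic dimension is $d_\ell$. Every finite member of $\K_\ell$ embeds self-sufficiently in every $\omega$-saturated model.
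\end{prop}
\begin{proof}
The class $\K_\ell$ is elementary. By (C3), an extension $N$ as above is obtained by attaching a finite set $C$ to a finite tuple $F$ of $M$, according to a finite diagram. Fix a diagram with $F\leq_\ell FC$ and $\delta_\ell(C/F)=0$. Then $M\leq_\ell N$, so (K1) is automatic, and (K2) and (K3) for $N$ are first-order conditions on $F$ in $M$. If they hold, then by (C1) and Lemma \ref{count} a reduced violation in $N$ has a copy inside $C$, and hence has its base inside $FC$. Only finitely many types of violation need be considered. So `$N\in\K_\ell$' is first-order in $F$, and our class is elementary.

By Lemma \ref{amalg}, the finite members of $\K_\ell$ form an amalgamation class under $\leq_\ell$. Its generic structure $M$ is an infinite member of $\K_\ell$. Suppose that $N=MC$ is a forbidden extension, attached along $F$. Then $AC\in\K_\ell$ whenever $F\subseteq A\leq_\ell M$ with $A$ finite. The extension property gives infinitely many disjoint copies of $C$ over $F$ in $M$, which is impossible. So $T_\ell$ is consistent.

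Now let $M$ be an $\omega$-saturated model and $X\subseteq M$ finite. If $d_\ell(b/X)=0$, choose a finite $Y\supseteq Xb$ with $\delta_\ell(Y)=d_\ell(X)$. If $Y$ were not algebraic over $X$, the sunflower lemma would give infinitely many conjugates of $Y$ which meet pairwise in a fixed $F\supseteq X$ and are isomorphic over $F$. As $\delta_\ell(F)\geq\delta_\ell(Y)$, this would give a violation. So $b$ is algebraic over $X$. By saturation there is a non-algebraic $b$, which must have $d_\ell(b/X)=1$.

Let $A\leq_\ell M$ be finite and let $A\leq_\ell B$ be as in Lemma \ref{amalg}. If $\delta_\ell(B/A)=0$, then the free amalgam is not in $\K_\ell$, by the axioms, so $B$ embeds self-sufficiently over $A$. Otherwise $B=Ab$, where $b$ lies in no edge by (C3), and any element of $d_\ell$-dimension $1$ over $A$ realises $B$. Thus the isomorphisms between finite self-sufficient substructures of $\omega$-saturated models form a back-and-forth system. It follows that $T_\ell$ is complete, and that all $b$ with $d_\ell(b/A)=1$ have the same type over $A$. This is the unique non-algebraic type over $A$, and the proposition follows.
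\end{proof}

\begin{prop}\label{chain}
$T_\ell\subseteq T_{\ell+1}$.
\end{prop}
\begin{proof}
Let $M\models T_{\ell+1}$. Its $L_\ell$-reduct is in $\K_\ell$. Suppose that this reduct has a forbidden extension $N_0\in\K_\ell$. Define $P^*_\ell$ on $N_0$ by (K2); this agrees with $M$, as $M\leq_\ell N_0$. Over each retired edge not contained in $M$ add a gadget $c$, with $w(c)$ consisting of fresh points, and add no other relations. Call the result $N$. We show that $N$ is a forbidden extension of $M$.

Let $X$ be a set meeting $w(c)$. Count the points of $w(c)\cap X$ minus the edges of $c$ in $X$. If $c\subseteq X$ the result is $-1$. Otherwise it is positive, because $X$ contains at most one edge of $c$, and an edge contains at least $m-2$ points of $w(c)$. Each $-1$ is offset by the retired edge $x(c)$. So $M\leq_{\ell+1}N$ and $\delta_{\ell+1}(N/M)=0$. The $L_\ell$-reduct of $N$ is $N_0$ with some isolated points added, so it lies in $\K_\ell$. Hence $N\in\K^0_{\ell+1}$, and we need only exclude a reduced $(\ell+1)$-violation $(F,(C_i))$.

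Suppose that $F$ contains a fresh point $v\in w(c)$. For each $i$ there is an edge of $c$ through $v$ which lies in $FC_i$ and meets $C_i$. So $2\leq|F|+1\leq m-1$. But two of these edges intersect inside $F$, in at least $(m-2)m$ points. This is a contradiction.

So $F\subseteq N_0$. By Lemma \ref{count}, some copy $C$ is disjoint from $M$. If $C$ meets $w(c)$, then the points of $C\cap w(c)$ have predimension at most $0$ over the rest of $FC$, so $c\subseteq FC$ by the count above. Also $x(c)\not\subseteq F$, as otherwise $\delta_{\ell+1}(w(c)/F)<0$. It follows that $C^-=C\cap N_0$ is non-empty. Trading each such gadget for its retired edge gives $\delta_\ell(C^-/F)\leq\delta_{\ell+1}(C/F)=0$. The copies of $C^-$ inside the $C_i$ now form an $\ell$-violation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
The theory $\bigcup_\ell T_\ell$ is strongly minimal. Let $D_S$ be its countable saturated model. The dimension $d(X)$ of a finite set is the eventual value of the non-increasing sequence $d_\ell(X)$. Let $H$ consist of the edges which are never retired. We show that $H$ presents $D_S$, which is therefore flat.

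Given a finite $X$, choose $\ell$ with $d_\ell(X)=d(X)$, and $X_\ell\supseteq X$ with $\delta_\ell(X_\ell)=d(X)$. For $j\geq\ell$ put $X_{j+1}=X_j^+$, taking $A=\emptyset$. Since $\delta_{j+1}(X_{j+1})\geq d(X)$, equality holds in Lemma \ref{expand} at every step. So the only change in the live edges is that some are replaced by finitely many edges of smaller arity. By K\"onig's lemma, the sets $X_j$ and their live edges are eventually constant, equal to some $Y$ and $H[Y]$. Thus $\delta_H(Y)=d(X)$. As $X\subseteq Y$, we also have $\delta_H(X)=\delta_j(X)\geq d(X)$ for large $j$. This holds for all $X$, so $d_H=d$.

By (K2), an edge of $H$ whose symbol is not in $L_0$ has arity at most $48$. Consider an edge $R_s(x)$. If $d(x)<s-1$, then the set $Y$ above, for $X=x$, is a witness at all large steps, so the edge is retired. If $d(x)=s-1$, it has no witness and belongs to $H$. Hence $\Sp(D_S)\subseteq S\cup\{3,\dots,48\}$.

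Finally, let $s\in S$. The structure consisting of a single $R_s$-edge lies in every $\K_\ell$. By Proposition \ref{theory} and saturation, some $x$ satisfies $R_s$ and has $d_\ell(x)=s-1$ for all $\ell$. So $s\in\Sp(D_S)$.
\end{proof}

The examples $D_S$ have infinite languages, and we do not know whether this is necessary.

\begin{problem}
Is every flat, non-disintegrated strongly minimal set in a finite language locally isomorphic to some $PG(\M_n)$? By Corollary \ref{class}, this asks whether its spectrum must be finite or have bounded gaps.
\end{problem}

\begin{thebibliography}{9}
\bibitem{BE} N. G. de Bruijn and P. Erd\H{o}s, On a combinatorial problem, Indag. Math. 10 (1948), 421--423.
\bibitem{Ev} D. M. Evans, Matroid theory and Hrushovski's predimension construction, arXiv:1105.3822.
\bibitem{EF1} D. M. Evans and M. S. Ferreira, The geometry of Hrushovski constructions, I. The uncollapsed case, Ann. Pure Appl. Logic 162 (2011), 474--488.
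\bibitem{EF2} D. M. Evans and M. S. Ferreira, The geometry of Hrushovski constructions, II. The strongly minimal case, J. Symbolic Logic 77 (2012), 337--349.
\bibitem{Ha} A. Hasson, Some questions concerning Hrushovski's amalgamation constructions, J. Inst. Math. Jussieu 7 (2008), 793--823.
\bibitem{HM} A. Hasson and O. Mermelstein, Reducts of Hrushovski's constructions of a higher geometrical arity, arXiv:1709.07209.
\bibitem{EH} E. Hrushovski, A new strongly minimal set, Ann. Pure Appl. Logic 62 (1993), 147--166.
\bibitem{Ma} J. H. Mason, On a class of matroids arising from paths in graphs, Proc. London Math. Soc. (3) 25 (1972), 55--74.
\bibitem{Me} O. Mermelstein, The generic flat pregeometry, arXiv:2001.00609.
\end{thebibliography}
\end{document}
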